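\documentclass[a4paper,11pt]{amsart}
\usepackage[scale=0.72,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title[The invariance principle for the long-range directed polymer]{On the Invariance Principle for the Long-range Directed Polymer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wei's theorem that the long-range directed polymer satisfies a stable invariance principle throughout the weak disorder regime. We start from Lacoin's argument for the nearest-neighbor model and dispense with its two inputs on the environment, the uniform integrability of the partition function and the FKG inequality. What remains is the sign of a one-variable integral and bounded convergence. In a separate section we use the same sign to show that the invariance principle holds almost surely, which Wei left open.
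\end{abstract}
\maketitle

\section{Introduction}
A directed polymer is a random walk whose paths are reweighted by a random space-time environment. The model goes back to Huse and Henley \cite{HH}. Imbrie and Spencer \cite{IS} and Bolthausen \cite{Bo} showed that the nearest-neighbor polymer is diffusive at high temperature in dimension at least three. Comets and Yoshida \cite{CY} then proved an invariance principle, in probability, in the whole weak disorder regime.

Comets \cite{Co} studied walks attracted to a stable law and found their scaling limit under a second moment condition. Wei \cite[Theorem 1.9]{Wei} removed that condition. Following \cite{CY}, Wei's proof constructs an infinite-volume Markov chain, uses absolute continuity results for one and for two copies of it, and averages along lacunary sequences.

The simplest earlier proof that we know is Lacoin's \cite{La}. It is written for the simple random walk, with the remark that stable walks require only minor changes, and it has since been adapted to polymers with a fixed end point \cite{JL}. Our aim is to simplify that argument further.

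\subsection{Long-range directed polymer model}
Let $S=(S_n)_{n\ge0}$ be a random walk on $\mathbb Z^d$ with i.i.d.\ increments and $S_0=0$. Its law is $\bP$ and the expectation is $\bE$. The model of \cite{Wei} has $d=1$, but the dimension plays no role below. Assume that $S_n/a_n$ converges to an $\alpha$-stable law, where $\alpha\in(0,2]$ and $a_n=n^{1/\alpha}l(n)$ with $l$ slowly varying. By Skorohod's theorem \cite{Sk}, the processes $X^N_t:=S_{\lfloor Nt\rfloor}/a_N$, $t\in[0,1]$, satisfy
\begin{equation}\label{free}
X^N\Rightarrow X\quad\text{in }D[0,1]\text{ under }\bP,
\end{equation}
where $X$ is an $\alpha$-stable L\'evy process, with law $\bP^X$ and expectation $\bE^X$. Here $D[0,1]$ is the space of $\mathbb R^d$-valued c\`adl\`ag paths with the Skorohod metric. It is separable, and its metric is bounded by the uniform distance.

The environment is an i.i.d.\ family $(\omega_{n,x})_{n\ge1,x\in\mathbb Z^d}$, independent of $S$, with law $\PP$ and expectation $\EE$. Fix $\beta\ge0$ with $\lambda(\beta):=\log\EE[\exp(\beta\omega_{1,0})]<\infty$. The \emph{weights}
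\[
\xi_{n,x}:=\exp(\beta\omega_{n,x}-\lambda(\beta))
\]
are independent, positive and of mean one. The normalized partition function and the polymer measure are defined by
\[
e_n=e_n(S):=\prod_{k=1}^n\xi_{k,S_k},\qquad W_n:=\bE[e_n],\qquad
\frac{d\bP^\omega_n}{d\bP}:=\frac{e_n}{W_n}.
\]
In \cite{Wei} they are written $\hat Z^\omega_{n,\beta}$ and $\bP^\omega_{n,\beta}$. The positive martingale $W_n$ converges $\PP$-a.s.\ to a finite limit $W_\infty$, and \emph{weak disorder} means that $W_\infty>0$ $\PP$-a.s.

\subsection{Main results}
Our first and principal result is a proof of the following theorem, stated in \cite{Wei} for $d=1$ and $\alpha\in(0,1]$.

\begin{theorem}[Wei {\cite[Theorem 1.9]{Wei}}]\label{main}
Under weak disorder, every bounded continuous $F:D[0,1]\to\mathbb R$ satisfies
\begin{equation}\label{goal}
\bE^\omega_N[F(X^N)]\longrightarrow\bE^X[F(X)]\quad\text{in $\PP$-probability as }N\to\infty.
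\end{equation}
\end{theorem}

\begin{remark}\label{compare}
The plan of comparing time $N$ with an earlier time $m$, by monotonicity in the environment, is Lacoin's. He proves in \cite[Lemma 2.1]{La} that
\[
\EE\big|\bE[g\,(e_N-e_m)]\big|\le\EE|W_N-W_m|\qquad(0\le g\le1),
\]
and our Proposition \ref{key} is a normalized form of this inequality. The simplifications are as follows.

(i) \emph{Uniform integrability is not needed.} To make the right-hand side above small, one must prove that weak disorder implies convergence of $W_n$ in $L^1$. This is done in \cite[Section 3]{La}, using stationarity and a decomposition of $W_\infty$ over shifted environments. For long-range walks the decomposition is an infinite sum and needs a further argument \cite[(2.4)--(2.6)]{Wei}. We divide by $W_m$ before averaging. The error is then controlled by $(1-W_N/W_m)_+$, which lies in $[0,1]$, and this whole part of the proof disappears.

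(ii) \emph{The FKG inequality is not needed.} In \cite{La} it is applied to two functions of all the weights after time $m$. We fix the path first, so that only one weight has to be integrated at a time.

We also keep $m$ fixed as $N\to\infty$, so the heavy tails require no estimate.
\end{remark}

The companion statement in \cite[Theorem 2.7]{Wei} concerns the Markov chain whose transition probabilities are the limits of those of $\bP^\omega_n$. This chain is the measure $\bP^\omega_\infty$ below.

\begin{corollary}\label{infinite}
Under weak disorder there is, $\PP$-a.s., a probability measure $\bP^\omega_\infty$ on paths such that $\bE^\omega_n[g]\to\bE^\omega_\infty[g]$ for every bounded $g$ depending on finitely many steps. Moreover, \eqref{goal} holds with $\bE^\omega_\infty$ in place of $\bE^\omega_N$.
\end{corollary}

Because our monotonicity statement holds path by path, different paths may be stopped at different times. This leads to our last result.

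\begin{theorem}\label{as}
Under weak disorder, for $\PP$-a.e.\ $\omega$, the law of $X^N$ under $\bP^\omega_N$ converges weakly to $\bP^X$.
\end{theorem}

\begin{remark}
Almost sure convergence is conjectured after Theorem 1.9 in \cite{Wei}. Almost sure central limit theorems are classical when $W_n$ is bounded in $L^2$; see \cite{IS,Bo} and the references in \cite{Ju}. Junk \cite{Ju} proved one in the whole weak disorder regime for the Brownian polymer in an upper bounded Poissonian environment, using a shear invariance that the lattice lacks. To our knowledge, Theorem \ref{as} is new also for the simple random walk in $d\ge3$.
\end{remark}

\subsection{Organization and strategy of the proof}
Section 2 is the complete proof of Theorem \ref{main}. We show that the weights after time $m$ change a polymer average very little when $m$ is large, and that the first $m$ steps vanish under rescaling.

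Section 3 contains the two supplements, and Section 2 does not depend on it. Theorem \ref{as} is obtained from a maximal inequality for partition functions of path-dependent length. Apart from \eqref{free}, we use only textbook facts about martingales, weak convergence \cite{Bi} and slowly varying functions.

\section{Proof of Theorem \ref{main}}
We regard all quantities as functions of the weights $\xi_{n,x}\in(0,\infty)$. Given $m$, freeze the weights up to time $m$ at values for which $W_m<\infty$, and let $\EE_{>m}$ denote the average over the remaining ones. Call an event \emph{decreasing} if its indicator is nonincreasing in each of the remaining weights.

\subsection{Preliminary results}
The first lemma is Chebyshev's association inequality, the one-variable case of Harris' inequality \cite{Ha}.

\begin{lemma}\label{sign}
For every decreasing event $A$ and every fixed path $S$, the sequence $\EE_{>m}[e_n(S)\ind_A]$, $n\ge m$, is nonincreasing.
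\end{lemma}
\begin{proof}
Let $n>m$. Fix all weights except $\xi=\xi_{n,S_n}$, and write $\ind_A=f(\xi)$. Then $e_n-e_{n-1}=e_{n-1}(\xi-1)$, where $e_{n-1}>0$ does not involve $\xi$, and
\[
\EE[(\xi-1)f(\xi)]=\EE[(\xi-1)(f(\xi)-f(1))]\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{key}
For $m\le N$ and every measurable function $g$ of the path with $0\le g\le1$,
\begin{equation}\label{keyeq}
\EE\big|\bE^\omega_N[g]-\bE^\omega_m[g]\big|\le4\,\EE\big[(1-W_N/W_m)_+\big].
\end{equation}
\end{proposition}
\begin{proof}
Put
\[
U:=\frac{\bE[g\,(e_m-e_N)]}{W_m},\qquad V:=\frac{\bE[e_m-e_N]}{W_m}=1-\frac{W_N}{W_m}.
\]
The event $A=\{U>0\}$ is decreasing, so $h(S):=\EE_{>m}[(e_m-e_N)\ind_A]/W_m$ is nonnegative by Lemma \ref{sign}. By Fubini's theorem,
\[
\EE_{>m}[U_+]=\bE[gh]\le\bE[h]=\EE_{>m}[V\ind_A]\le\EE_{>m}[V_+].
\]
Now $\bE^\omega_m[g]-\bE^\omega_N[g]=U-V\,\bE^\omega_N[g]$, and $U,V$ have mean zero under $\EE_{>m}$. Hence
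\[
\EE_{>m}\big|\bE^\omega_m[g]-\bE^\omega_N[g]\big|\le\EE_{>m}\big[|U|+|V|\big]=2\,\EE_{>m}[U_++V_+]\le4\,\EE_{>m}[V_+].
\]
Average over the frozen weights.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
We may assume $0\le F\le1$. Fix $m$. As in R\'enyi's mixing limit theorems \cite{Re}, delete the first $m$ steps by setting
\begin{equation}\label{Y}
Y^{m,N}_t:=\frac{S_{\lfloor Nt\rfloor}-S_{\lfloor Nt\rfloor\wedge m}}{a_N},\qquad\text{so that}\qquad
\|X^N-Y^{m,N}\|_\infty\le\frac{\max_{k\le m}|S_k|}{a_N}.
\end{equation}
The last quantity tends to $0$ for every path. Also, $Y^{m,N}$ has the same law under $\bP^\omega_m$ as under $\bP$, because $e_m$ depends only on the first $m$ steps. By \eqref{free} and Slutsky's lemma, $X^N\Rightarrow X$ under $\bP^\omega_m$. Thus $\bE^\omega_m[F(X^N)]\to\bE^X[F(X)]$ $\PP$-a.s.

Take $g=F(X^N)$ in \eqref{keyeq}. Bounded convergence gives
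\begin{equation}\label{eps}
\limsup_{N\to\infty}\EE\big|\bE^\omega_N[F(X^N)]-\bE^X[F(X)]\big|\le4\varepsilon_m,
\qquad\varepsilon_m:=\EE\big[(1-W_\infty/W_m)_+\big].
\end{equation}
Under weak disorder $W_\infty/W_m\to1$ a.s., so $\varepsilon_m\to0$, again by bounded convergence. This proves the theorem.\qed

\begin{remark}
Uniform integrability is not used implicitly. Proposition \ref{key} holds for any law on paths and any independent positive weights of mean one, and $\varepsilon_m\to0$ as soon as $W_\infty>0$ a.s. In that generality $W_n$ need not converge in $L^1$. For example, give probability $1/2$ to each of two paths that never meet after time $0$. Put weights $1$ on the first and nonconstant i.i.d.\ weights on the second. Then $W_\infty=1/2$.
\end{remark}

\section{Proof of Corollary \ref{infinite} and Theorem \ref{as}}
Weak disorder is assumed throughout this section, and $\varepsilon_m\to0$ is as in \eqref{eps}.

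\subsection{Proof of Corollary \ref{infinite}}
Fix $k$, and identify a $k$-step path $\gamma$ with the event that $S$ begins with $\gamma$. Since $\bE[e_n\ind_\gamma]$ is a nonnegative martingale, $p(\gamma):=\lim_n\bP^\omega_n(\gamma)$ exists a.s., and $\sum_\gamma p(\gamma)\le1$. For a finite set $\Gamma$ of $k$-step paths, \eqref{keyeq} gives
\[
\EE\Big[\sum_{\gamma\in\Gamma}p(\gamma)\Big]\ge\EE[\bP^\omega_m(\Gamma)]-4\varepsilon_m.
\]
Let $\Gamma$ exhaust the $k$-step paths, and then let $m\to\infty$. We get $\sum_\gamma p(\gamma)=1$ a.s. By Scheff\'e's lemma, the law of the first $k$ steps converges in total variation. The limits are consistent in $k$ and define $\bP^\omega_\infty$.

Passing to the limit in \eqref{keyeq} gives $\EE|\bE^\omega_\infty[g]-\bE^\omega_m[g]|\le4\varepsilon_m$ whenever $0\le g\le1$ depends on finitely many steps. Take $g=F(X^N)$ and conclude as in \eqref{eps}.\qed

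\subsection{Proof of Theorem \ref{as}}
A \emph{length} is a bounded measurable function $\tau$ of the path $S$ with values in $\{0,1,2,\ldots\}$. It does not depend on $\omega$, and it need not be a stopping time. Set
\[
W_\tau:=\bE[e_{\tau(S)}(S)].
\]
This is analogous to stopping a branching process along a line \cite{Ja}. The proof of the next proposition uses Newman and Wright's version of Doob's maximal inequality for demimartingales \cite{NW}, and we give the argument in full.

\begin{proposition}\label{lengths}
Let $\tau_1\le\tau_2\le\cdots$ be lengths such that $\tau_j\to\infty$ for every path. Then $\liminf_jW_{\tau_j}\ge W_\infty$ $\PP$-a.s.
\end{proposition}
\begin{proof}
Fix $\delta\in(0,1)$, integers $m,n\ge1$, and an integer $N\ge m\vee\sup\tau_n$. Put
\[
V_j:=1-\frac{W_{\tau_j\vee m}}{W_m}\quad(1\le j\le n),\qquad V_{n+1}:=1-\frac{W_N}{W_m}.
\]
Each $A_j:=\{\max_{i\le j}V_i>\delta\}$ is a decreasing event in the sense of Section 2. Applying Lemma \ref{sign} to each path and integrating with respect to $\bP$, we obtain
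\[
\EE_{>m}[(V_{j+1}-V_j)\ind_{A_j}]\ge0\qquad(1\le j\le n).
\]
On $A_n$, let $T$ be the first $j$ with $V_j>\delta$. Then
\[
\sum_{j=1}^n(V_{j+1}-V_j)\ind_{A_j}=(V_{n+1}-V_T)\ind_{A_n}\le(V_{n+1})_+-\delta\ind_{A_n}.
\]
Therefore $\delta\,\PP(A_n)\le\EE[(1-W_N/W_m)_+]$. Letting $N\to\infty$ and then $n\to\infty$ gives
\[
\PP\Big(\inf_jW_{\tau_j\vee m}<(1-\delta)W_m\Big)\le\varepsilon_m/\delta.
\]
By dominated convergence, $\PP$-a.s.,
\[
|W_{\tau_j\vee m}-W_{\tau_j}|\le\bE[(e_0+\cdots+e_m)\ind_{\{\tau_j<m\}}]\longrightarrow0\quad\text{as }j\to\infty.
\]
Hence $\PP(\liminf_jW_{\tau_j}<(1-\delta)W_m)\le\varepsilon_m/\delta$. Let $m\to\infty$, using Fatou's lemma, and then let $\delta\to0$.
\end{proof}

We also need an estimate on the walk alone. Write
\[
M_n:=\max_{k\le n}|S_k|,\qquad b_j:=a_{2^j},\qquad s_i:=\lfloor2^{i-1}\rfloor.
\]
Since $b_{j+1}/b_j\to2^{1/\alpha}$, we may change finitely many $a_n$ and assume that $b_{j+1}\ge qb_j$ for all $j\ge0$, with some $q>1$.

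\begin{lemma}\label{walk}
For every $\delta>0$ there are an integer $r\ge1$ and sets of paths $B_{i,j}$, $0\le i\le j$, such that:
\begin{itemize}
\item[(a)] $B_{i,j}$ depends only on the increments after time $s_i$, and $B_{i,j}\downarrow\emptyset$ as $j\to\infty$;
\item[(b)] $\sum_{i\le j}\bP(B_{i,j})\le\delta$ for every $j$;
\item[(c)] for $j\ge r$, we have $M_{2^{j-r}}\le\delta b_j$ outside $B_j:=\bigcup_{i\le j}B_{i,j}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{free}, the variables $M_{2^k}/b_k$ are tight. Choose $K>0$ with $\bP(M_{2^k}\le Kb_k)\ge\exp(-\delta/4)$ for all $k$. For $i\le k$, cutting $[0,2^k]$ into $2^{k-i}$ equal blocks gives
\[
\exp(-\delta/4)\le\bP(M_{2^i}\le2Kb_k)^{2^{k-i}}\le\exp\big(-2^{k-i}\,\bP(M_{2^i}>2Kb_k)\big).
\]
So $\bP(M_{2^i}>2Kb_k)\le2^{i-k}\delta/4$. Define
\[
B_{i,j}:=\Big\{\max_{s_i\le n\le2^i}|S_n-S_{s_i}|>2Kb_{\lceil(i+j)/2\rceil}\Big\}.
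\]
Then (a) is clear, and (b) follows from $\bP(B_{i,j})\le2^{-(j-i)/2}\delta/4$. For even $r\le j$, outside $B_j$ we have
\[
M_{2^{j-r}}\le2K\sum_{i=0}^{j-r}b_{\lceil(i+j)/2\rceil}\le4K\sum_{k=0}^{j-r/2}b_k\le\frac{4Kq^{-r/2}}{1-q^{-1}}\,b_j.
\]
This gives (c) when $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
For $N\ge2$, define $j=j(N)$ by $2^{j-1}<N\le2^j$. We first show that for every nonempty closed set $C\subset D[0,1]$,
\begin{equation}\label{closed}
\limsup_{N\to\infty}\bP^\omega_N(X^{2^j}\in C)\le\bP^X(C)\qquad\PP\text{-a.s.}
\end{equation}
Fix $\delta>0$, take $r$ and $B_{i,j}$ from Lemma \ref{walk}, and consider only $N$ with $j\ge r$. Let $C^\delta$ be the set of points at distance at most $\delta$ from $C$, and let $G_j:=\{Y^{2^{j-r},2^j}\in C^\delta\}$. This event depends only on the increments after time $2^{j-r}$. By \eqref{Y}, (b) and (c),
\begin{equation}\label{cover}
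\{X^{2^j}\in C\}\subset B_j\cup G_j,\qquad\bP(G_j)\le\delta+\bP(X^{2^j}\in C^{2\delta}).
\end{equation}

We stop each path of $B_j\cup G_j$ before the increments that put it in this set. Define
\[
\sigma_j:=\min\big(\{s_i:i\le j,\ S\in B_{i,j}\}\cup\{2^j\}\big),\qquad
\rho_N:=\begin{cases}2^{j-r}&\text{on }G_j,\\ N&\text{otherwise,}\end{cases}
\]
and $\tau_N:=\sigma_j\wedge\rho_N$. Then $\tau_N\le N$ and $\{\tau_N<N\}=B_j\cup G_j$.

By (a) and $s_{j+1}=2^j$, the sequence $\sigma_j$ is nondecreasing and tends to infinity for every path. The length $\rho_N$ lies in $[2^{j-r},2^j]$ and is nondecreasing in $N$ while $j(N)$ is constant. So $\tau_N$ is nondecreasing and tends to infinity when $j(N)$ is restricted to one residue class modulo $r$. Applying Proposition \ref{lengths} to each of the $r$ classes gives
\begin{equation}\label{error}
\limsup_{N\to\infty}\,(W_N-W_{\tau_N})\le0\qquad\PP\text{-a.s.}
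\end{equation}

By \eqref{cover} and the independence of the increments,
\begin{align*}
W_N\,\bP^\omega_N(X^{2^j}\in C)&\le\bE[e_N\ind_{\{\tau_N<N\}}]
=W_N-W_{\tau_N}+\bE[e_{\tau_N}\ind_{\{\tau_N<N\}}]\\
&\le W_N-W_{\tau_N}+\sum_{i\le j}\bE[e_{s_i}\ind_{B_{i,j}}]+\bE[e_{2^{j-r}}\ind_{G_j}]\\
&=W_N-W_{\tau_N}+\sum_{i\le j}W_{s_i}\bP(B_{i,j})+W_{2^{j-r}}\bP(G_j).
\end{align*}
Using \eqref{error}, (b), \eqref{cover} and \eqref{free}, we find that $\PP$-a.s.
\[
\limsup_{N\to\infty}\bP^\omega_N(X^{2^j}\in C)\le\delta\,\frac{\sup_nW_n}{W_\infty}+\delta+\bP^X(C^{2\delta}).
\]
Letting $\delta\to0$ along a sequence proves \eqref{closed}.

Choose a countable base of $D[0,1]$. Almost surely, \eqref{closed} holds simultaneously for the complements of all finite unions of basic sets. Every closed set is a decreasing intersection of such complements, so \eqref{closed} then holds for all closed sets. Fix such an $\omega$. By the portmanteau theorem, $X^{2^{j(N)}}\Rightarrow X$ under $\bP^\omega_N$.

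It remains to change the scale. We have
\[
X^N_t=v_NX^{2^j}_{u_Nt},\qquad u_N:=N/2^j,\qquad v_N:=a_{2^j}/a_N.
\]
Every subsequence has a further subsequence along which $u_N\to u\in[1/2,1]$, and then $v_N\to u^{-1/\alpha}$ by regular variation. The map $(x,u,v)\mapsto v\,x(u\,\cdot)$ into $D[0,1]$ is continuous at every point for which $x$ is continuous at $u$. Indeed, a Skorohod time change for $x$ induces one for $x(u\,\cdot)$ after a linear correction near $t=1$, and the resulting error is bounded by the oscillation of $x$ near $u$.

Since $X$ is a.s.\ continuous at $u$, the continuous mapping theorem gives $X^N\Rightarrow u^{-1/\alpha}X_{u\,\cdot}$ under $\bP^\omega_N$ along the further subsequence. The same argument applies under $\bP$, so by \eqref{free} this limit has law $\bP^X$. Hence the whole sequence converges.
\end{proof}

\end{document}
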